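\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Vol}{Vol}

\title{Universality of Ehrhart polynomials of smooth reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all limits of Ehrhart polynomials of smooth reflexive polytopes, taken up to positive scalars, as the dimension tends to infinity. They are exactly the real entire functions that vanish at the integers and satisfy $f(-1-t)=\pm f(t)$. In particular, the roots of Hilbert polynomials of toric Fano manifolds are dense in $\C$. We also answer a question of Castillo, Liu, Nill, and Paffenholz. For $d\ge3$, no smooth reflexive $d$-polytope has $d-2$ negative Ehrhart coefficients, and the number of positive coefficients must grow with $d$. Nevertheless, $d-O(d^{2/3})$ coefficients can be negative, and the signs in degrees $1,\ldots,k$ can be prescribed freely for $k$ of order $\sqrt d$. In large dimensions, a negative coefficient already occurs with $d+2$ facets.
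\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional polytope with vertices in $\Z^d$. Its \emph{Ehrhart polynomial}
\[
 L_P(t)=\sum_{j=0}^{d}e_j(P)t^j
\]
is determined by $L_P(t)=|tP\cap\Z^d|$ for integers $t\ge0$. We regard it as a function of a complex variable. The coefficients $e_0$, $e_{d-1}$, and $e_d$ are always positive, and $P$ is \emph{Ehrhart positive} if the remaining ones are positive too. The survey \cite{Liu2019} describes the background.

The polytope $P$ is \emph{smooth} if the primitive normals of the facets through each vertex form a lattice basis. It is \emph{reflexive} if the origin is an interior point at lattice distance one from every facet. Smooth reflexive polytopes correspond to toric Fano manifolds, and $L_P$ is then the Hilbert polynomial of the anticanonical bundle. Every reflexive polytope satisfies
\begin{equation}\label{eq:symmetry}
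 L_P(-1-t)=(-1)^dL_P(t);
\end{equation}
see \cite{Hibi1992}.

Hibi, Higashitani, Tsuchiya, and Yoshida \cite{HHTY} asked which sign patterns the coefficients $e_1,\ldots,e_{d-2}$ of a lattice polytope can have. Liu, Tao, and Xin \cite{LTX} showed that all of them occur. Castillo, Liu, Nill, and Paffenholz \cite{CLNP} found smooth polytopes for which all these coefficients are negative. Liu, Tang, Tao, and Zhang \cite{LTTZ} determined how many facets a smooth polytope needs in order to have a negative coefficient; the answer is $d+2$ when $d\ge5$.

These constructions fix the dimension and let parameters become large. This is impossible for reflexive polytopes, of which there are only finitely many in each dimension. A computation reported in \cite{CLNP} shows that smooth reflexive polytopes are Ehrhart positive up to dimension $8$, while one of dimension $9$ has a negative linear coefficient. That example led to the following problem.

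\begin{question}[{\cite[Question~1.6]{CLNP}}]\label{q:CLNP}
Is there, for some $d\ge3$, a smooth reflexive $d$-polytope with $d-2$ negative Ehrhart coefficients?
\end{question}

A related problem concerns the roots. Golyshev's canonical strip hypothesis \cite{Golyshev} places the roots of the Hilbert polynomial of a Fano manifold in the strip $-1<\operatorname{Re}t<0$, which would force positive coefficients. Counterexamples are given in \cite{BGM}, and the roots for reflexive polytopes are studied in \cite{HHK}. Both problems are instances of a more basic one.

\begin{question}\label{q:general}
What restrictions, beyond \eqref{eq:symmetry}, hold for the Ehrhart polynomial of a smooth reflexive polytope?
\end{question}

Our main theorem answers Question~\ref{q:general} on bounded sets in high dimension. The only further restriction is that the values at the integers are negligible. This holds for all reflexive polytopes, so smoothness imposes nothing more.

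\begin{theorem}\label{thm:universal}
Let $f\ne0$ be an entire function that is real on $\R$. The following are equivalent.
\begin{enumerate}
\item There are smooth reflexive polytopes $P_n$ with $\dim P_n\to\infty$, and numbers $c_n>0$, such that $c_nL_{P_n}\to f$ uniformly on compact subsets of $\C$.
\item The same holds with reflexive polytopes that need not be smooth.
\item The function $f$ vanishes on $\Z$, and $f(-1-t)=\varepsilon f(t)$ for a constant $\varepsilon\in\{1,-1\}$.
\end{enumerate}
If these conditions hold, the sequence in \textup{(i)} can be chosen to contain one polytope of each sufficiently large dimension $d$ with $(-1)^d=\varepsilon$.
\end{theorem}

\begin{corollary}\label{cor:roots}
Let $D$ be an open disc centered at $-1/2$ with no integer on its boundary. Let $Z$ be a finite multiset in $D$ that is invariant under $t\mapsto\bar t$ and $t\mapsto-1-t$. The multiset obtained by adjoining to $Z$ the integers in $D$ is approximated arbitrarily well by the multiset of all roots of $L_P$ in $D$, with $P$ smooth and reflexive. In particular, the roots of these polynomials are dense in $\C$.
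\end{corollary}

For the coefficients, let $N_d$ be the largest number of negative Ehrhart coefficients of a smooth reflexive $d$-polytope. The next theorem answers Question~\ref{q:CLNP} in the negative, but shows that $N_d/d\to1$.

\begin{theorem}\label{thm:count}
We have $N_d\le d-3$ for every $d\ge3$. There are absolute constants $c,C>0$ such that, for all sufficiently large $d$,
\[
 d-Cd^{2/3}\le N_d\le d-c\log d.
\]
The last bound holds for all reflexive polytopes.
\end{theorem}

The first assertion is a direct consequence of the Riemann--Roch theorem; the substance lies in the two asymptotic bounds. We do not determine the exact order of $d-N_d$. The positions of the negative coefficients can also be prescribed.

\begin{theorem}\label{thm:signs}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that, whenever $k\ge1$ and $d\ge Ck^2$, every element of $\{+,-\}^k$ is the sign pattern of $(e_1(P),\ldots,e_k(P))$ for a smooth reflexive $d$-polytope $P$.
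\item Let $I\subseteq[0,1]$ be a finite union of intervals. There are smooth reflexive $d$-polytopes $P_d$ such that, for all but $o(d)$ indices $j$, the coefficient $e_j(P_d)$ is negative if $j/d\in I$ and positive otherwise.
\end{enumerate}
\end{theorem}

Finally, reflexivity does not raise the minimum facet number found in \cite{LTTZ}, once the dimension is large.

\begin{theorem}\label{thm:facets}
For all sufficiently large $d$, the least number of facets of a smooth reflexive $d$-polytope with a negative Ehrhart coefficient is $d+2$.
\end{theorem}

Our examples are products of polytopes that project to a segment or a hexagon, with products of simplices as fibers. Counting along such fibers gives weighted power sums, as in \cite{Ferroni,LTTZ}. Power sums of high degree approach trigonometric functions, as is classical for Bernoulli polynomials \cite{Dilcher}. The new step is to choose the fibers so that the leading terms of the weight cancel exactly and the first surviving term is an arbitrary odd polynomial. This is a problem of Prouhet--Tarry--Escott type, which we solve within the constraints imposed by reflexivity.

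Section~\ref{sec:prelim} introduces the polytopes and evaluates the power sums. Section~\ref{sec:positive} proves the upper bounds in Theorem~\ref{thm:count}. Section~\ref{sec:hexagon} proves Theorem~\ref{thm:universal} and its consequences. Section~\ref{sec:boxes} completes the proofs of Theorems~\ref{thm:count} and~\ref{thm:signs}, and Section~\ref{sec:facets} proves Theorem~\ref{thm:facets}.

\section{Preliminaries}\label{sec:prelim}

Throughout, we write
\[
 u=t+\tfrac12,
\]
so that the reflection $t\mapsto-1-t$ becomes $u\mapsto-u$. Products of smooth reflexive polytopes are smooth and reflexive, and $L_{P\times Q}=L_PL_Q$.

By Stanley's theorem \cite{Stanley1980}, every lattice $d$-polytope has $L_P(t)=\sum_{i=0}^dh_i^*\binom{t+d-i}{d}$ with $h_i^*\ge0$. At an integer $r\ge0$, only the terms with $i\le r$ contribute. Replacing $r$ by $r+1$ multiplies such a term by $1+d/(r+1-i)$. Hence
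\begin{equation}\label{eq:growth}
 L_P(r+1)\ge\frac{d}{r+1}\,L_P(r)>0\qquad(r=0,1,2,\ldots).
\end{equation}

\subsection{Reflexive simplex bundles}

Let $B\subset\R^q$ be a smooth reflexive polytope. A \emph{block} over $B$ is a pair $(k,\lambda)$, where $k\ge2$ is an integer and $\lambda$ is an integer linear functional with $k+\lambda>0$ on $B$. The \emph{bundle} with blocks $(k_1,\lambda_1),\ldots,(k_n,\lambda_n)$ is the set of points $(x,y^{(1)},\ldots,y^{(n)})$, with $x\in B$ and $y^{(i)}\in\R^{k_i-1}$, such that
\begin{equation}\label{eq:bundle}
 y^{(i)}_j\ge-1\quad(1\le j<k_i),\qquad
 \sum_{j=1}^{k_i-1}y^{(i)}_j\le1+\lambda_i(x)
\end{equation}
for every $i$. These polytopes describe the familiar Fano fiber products of split projective bundles. The example in \cite[Example~1.5]{CLNP} is equivalent to the bundle over $[-1,1]$ with blocks $(5,4x)$ and $(5,-4x)$. Put
\[
 g_k(z)=\prod_{j=1}^{k-1}\Bigl(z+j-\frac k2\Bigr),
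\]
so that $g_2(z)=z$ and $g_3(z)=z^2-\frac14$.

\begin{proposition}\label{prop:bundle}
The bundle $P$ is a smooth reflexive polytope of dimension $q+\sum_i(k_i-1)$. It has $\sum_ik_i$ more facets than $B$. For integers $t\ge0$,
\begin{equation}\label{eq:count}
 L_P(t)=\sum_{x\in tB\cap\Z^q}\ \prod_{i=1}^n\frac{g_{k_i}\bigl(k_iu+\lambda_i(x)\bigr)}{(k_i-1)!}.
\end{equation}
\end{proposition}

\begin{proof}
The slacks of the $k_i$ inequalities \eqref{eq:bundle} add up to $k_i+\lambda_i(x)>0$. Thus at most $k_i-1$ of them are tight at any point. At most $q$ facet inequalities of $B$ are tight. The vertices of $P$ are therefore the points at which all these bounds are attained.

At a vertex, the normals of the tight inequalities form a block triangular matrix with unimodular diagonal blocks. Hence $P$ is a smooth lattice polytope. Every inequality is tight at some vertex, so it defines a facet. Each has the form $\langle v,\cdot\rangle\le1$ with $v$ primitive, which gives reflexivity.

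The fiber of $tP$ over a lattice point $x$ is a product of lattice translates of standard simplices, dilated by the factors $k_it+\lambda_i(x)$. The $i$th simplex contains $\binom{k_it+\lambda_i(x)+k_i-1}{k_i-1}$ lattice points, which is the $i$th factor in \eqref{eq:count}.
\end{proof}

\subsection{Power sums}

Let $T_n(t)$ be the polynomial that equals $\sum_{x=-t}^tx^n$ at integers $t\ge0$, and put $\tau_n=4\,n!/(2\pi)^{n+1}$.

\begin{lemma}\label{lem:segment}
For all $n\ge0$ and $t\in\C$, with an absolute implied constant,
\[
 T_n(t)=\tau_n\Bigl(\cos\frac{\pi n}{2}\,\sin2\pi u+O\bigl((2/3)^n\ee^{3\pi|u|}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We have $T_n(t)=n!\,[z^n]\bigl(\sinh(uz)/\sinh(z/2)\bigr)$, because both sides are polynomials in $t$ and agree at nonnegative integers. This function of $z$ is even. In $|z|\le3\pi$ it has at most simple poles at $\pm2\pi\ii$, with residues $\mp2\ii\sin2\pi u$, and no others. Divide by $z^{n+1}$ and apply the residue theorem on $|z|=3\pi$.
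\end{proof}

The function $\sin2\pi u$ vanishes at all half-integers. To avoid these additional zeros, we use the smooth reflexive hexagon
\[
 H=\{(x_1,x_2)\in\R^2:|x_1|,\ |x_2|,\ |x_1-x_2|\le1\}.
\]
Put $X=x_1+x_2$ and $Y=x_1-x_2$. On $H$ we have $|X|\le2$ and $|Y|\le1$. For integers $t\ge0$, let $M_{n,r}(t)=\sum_{tH\cap\Z^2}X^nY^r$. Put $\mu_n=2\,n!/\pi^{n+1}$, and define polynomials $E_r$ by
\[
 \frac{\cosh uw}{\cosh(w/2)}=\sum_{r\ge0}E_r(u)\frac{w^r}{r!}.
\]
In particular, $E_0=1$, $E_1=0$, and $E_2=u^2-\frac14$.

\begin{lemma}\label{lem:hexagon}
Each $M_{n,r}$ is a polynomial in $t$, and it is zero for odd $n$. For even $n$,
\[
 M_{n,r}(t)=(-1)^{n/2}\mu_n\Bigl(E_r(u)\cos\pi u+O\bigl((2/3)^n\bigr)\Bigr),
\]
uniformly for fixed $r$ and $t$ in a compact subset of $\C$.
\end{lemma}

\begin{proof}
Let $t$ be a positive integer. In the row of $tH$ with a given $Y\in\{-t,\ldots,t\}$, the coordinate $X$ runs from $-(2t-|Y|)$ to $2t-|Y|$ in steps of two. Hence
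\[
 \Phi:=\sum_{tH\cap\Z^2}\ee^{zX+wY}=\frac1{\sinh z}\sum_{Y\in\Z}s_Y\ee^{wY},
\]
where $s_Y=\sinh((2u-|Y|)z)$ for $|Y|\le t$, and $s_Y=0$ otherwise. The expression $2s_Y\cosh z-s_{Y-1}-s_{Y+1}$ equals $2\cosh(2uz)\sinh z$ at $Y=0$. It equals $\sinh tz$ at $Y=\pm t$ and $-\sinh((t+1)z)$ at $Y=\pm(t+1)$, and it vanishes elsewhere. Therefore
\begin{equation}\label{eq:Phi}
 \Phi=\frac{\cosh(2uz)\sinh z+\cosh(tw)\sinh(tz)-\cosh((t+1)w)\sinh((t+1)z)}{(\cosh z-\cosh w)\sinh z}.
\end{equation}

Use \eqref{eq:Phi} to define $\Phi$ for complex $t$, and let $\Phi_r=\partial_w^r\Phi|_{w=0}$. This is an even meromorphic function of $z$. Its Laurent coefficients at $z=0$ are polynomials in $t$. Comparison at positive integers $t$ shows that there is no pole at $0$, and that $M_{n,r}(t)=n!\,[z^n]\Phi_r$; the identity also holds at $t=0$, where $\Phi=1$.

The only other possible poles in $|z|\le3\pi/2$ are simple poles at $\pm\pi\ii$. For small $w$, the residue of $\Phi$ at $\pi\ii$ is
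\[
 \ii\sin(\pi t)\,\frac{\cosh tw+\cosh((t+1)w)}{1+\cosh w}
 =-\ii\cos(\pi u)\,\frac{\cosh uw}{\cosh(w/2)}.
\]
Thus $\Phi_r$ has residues $\mp\ii E_r(u)\cos\pi u$ at $\pm\pi\ii$. Apply the residue theorem to $\Phi_r/z^{n+1}$ on $|z|=3\pi/2$.
\end{proof}

\section{Positive coefficients of reflexive polytopes}\label{sec:positive}

\begin{proposition}\label{prop:third}
Every smooth reflexive polytope of dimension $d\ge2$ has $e_{d-2}(P)>0$.
\end{proposition}

\begin{proof}
On the associated toric manifold, the Riemann--Roch theorem gives $L_P(t)=\int\ee^{tc_1}\operatorname{td}$. The degree two part of the Todd class is $(c_1^2+c_2)/12$, and $c_2$ is the sum of the classes of the orbit closures of codimension two; see \cite[\S5.3]{Fulton}. Measuring each face in its own lattice, we obtain
\[
 12\,e_{d-2}(P)=d(d-1)\Vol(P)+\sum_{\dim F=d-2}\Vol(F)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:log}
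For sufficiently large $d$, every reflexive $d$-polytope has at least $\frac16\log d$ positive Ehrhart coefficients.
\end{proposition}

\begin{proof}
Write $L=L_P$ and $e_j=e_j(P)$, and let $p$ be the number of positive coefficients. For an integer $r\ge1$, let $j(r)$ be the largest index maximizing $e_jr^j$. Then $e_{j(r)}>0$, and $j(r)$ is nondecreasing in $r$. Since $L(r)>0$,
\begin{equation}\label{eq:majorant}
 \sum_i|e_i|r^i\le2p\,e_{j(r)}r^{j(r)}.
\end{equation}

Consider the powers $a$ of $4$ with $d^{1/4}\le a\le d^{1/2}/4$. If $j(a)<j(4a)$ for all of them, then $p\ge\log d/(4\log4)-O(1)$, which suffices. Suppose instead that $j(a)=j(4a)=j$ for one such $a$, and put
\[
 \varphi(z)=\frac{L(az)}{2p\,e_j(az)^j}.
\]
By \eqref{eq:majorant} and the maximum principle, $|\varphi|\le1$ on the annulus $1\le|z|\le4$. The mean of $\varphi$ on any circle centered at $0$ is $1/(2p)$. We claim that $|\varphi|\le d^{-1/24}$ on one of the segments $[-3,-2]$ and $[2,3]$.

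\emph{The case $j\ge\frac a8\log d$.} For $2\le x\le3$, equation \eqref{eq:symmetry} gives
\[
 |\varphi(-x)|=\Bigl|\varphi\Bigl(x-\frac1a\Bigr)\Bigr|\Bigl(1-\frac1{ax}\Bigr)^j\le\ee^{-j/(3a)}\le d^{-1/24}.
\]

\emph{The case $j<\frac a8\log d$.} By \eqref{eq:growth}, we have $L(r+1)\ge\sqrt d\,L(r)$ for $0\le r<4a$. For an integer $r\in[2a,3a]$, it follows that
\[
 0<\varphi(r/a)\le2^jd^{-a/2}\varphi(4)\le d^{-a/4}.
\]
Cauchy's estimate gives $|\varphi'|\le1$ on $[2,3]$. Hence $|\varphi|\le d^{-a/4}+1/a\le d^{-1/24}$ on this segment when $d$ is large. This proves the claim.

Remove the segment from the open annulus. Its harmonic measure in the resulting domain is at least an absolute constant $\omega>0$ on the circle $|z|=3/2$. The two-constants theorem \cite[\S4.3]{Ransford} gives $|\varphi|\le d^{-\omega/24}$ on this circle. Thus $2p\ge d^{\omega/24}$, which again suffices.
\end{proof}

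\section{A construction over the hexagon}\label{sec:hexagon}

A triple of integers $(k,b,c)$ is \emph{admissible} if $c\ne0$ and $k>|b|+2|c|$. It defines the block $(k,bY+cX)$ over $H$. Up to a positive constant, its factor in \eqref{eq:count} is
\begin{equation}\label{eq:factor}
 g_k(ku+bY+cX)=c^{k-1}\prod_{i=1}^{k-1}\Bigl(X+\frac{ku+bY+i-k/2}{c}\Bigr).
\end{equation}
By Lemma~\ref{lem:hexagon}, only even powers of $X$ survive summation over $tH$. The next lemma prescribes the highest surviving term. We call $p\in\Q[u,Y]$ \emph{odd} if all its monomials have odd total degree.

\begin{lemma}\label{lem:cancel}
Let $J$ be a positive odd integer, and let $p\in\Q[u,Y]$ be a nonzero odd polynomial of degree at most $J$. There is a finite product $G$ of factors \eqref{eq:factor}, for admissible triples, with the following properties. Its degree $n$ in $X$ satisfies $n\equiv J\pmod4$. The sum of its terms of even degree in $X$ is
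\[
 A\,p(u,Y)X^{n-J}+\text{terms of lower degree in }X,
\]
where $A$ is a positive constant.
\end{lemma}

\begin{proof}
For odd $j$, let $V_j$ be the $\Q$-vector space of odd polynomials in $u,Y$ of degree at most $j$. Put $V=V_1\oplus V_3\oplus\cdots\oplus V_J$.

The sums $\sigma_\gamma(k)=\sum_{i=1}^{k-1}(i-k/2)^\gamma$ are polynomials in $k$, with generating function
\[
 \sum_{\gamma\ge0}\sigma_\gamma(k)\frac{z^\gamma}{\gamma!}
 =\frac{\sinh((k-1)z/2)}{\sinh(z/2)}
 =-1+k\,\frac z2\coth\frac z2+O(k^2).
\]
They vanish for odd $\gamma$. We have $\sigma_0(0)=-1$. For even $\gamma>0$, the polynomial $\sigma_\gamma$ has a simple zero at $k=0$, since the Bernoulli number $B_\gamma$ is nonzero. For odd $j$, define
\begin{equation}\label{eq:R}
 R_j(k,b)=\sum_{\substack{\alpha+\beta+\gamma=j\\ \gamma\text{ even}}}
 \frac{j!}{\alpha!\,\beta!\,\gamma!}\,k^\alpha b^\beta\sigma_\gamma(k)\,u^\alpha Y^\beta\in V_j.
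\end{equation}
When $k\ge2$, this equals $\sum_{i=1}^{k-1}(ku+bY+i-k/2)^j$. For arbitrary integers $k,b$ and $c\ne0$, put
\[
 v(k,b,c)=\bigl(c^{-j}R_j(k,b)\bigr)_{j=1,3,\ldots,J}\in V.
\]
For an admissible triple, this vector lists the odd power sums of the fractions in \eqref{eq:factor}.

Let $\Gamma$ be the set of finite sums of vectors $v(k,b,c)$ with $(k,b,c)$ admissible and $k\equiv1\pmod4$. Repetitions are allowed. Since $v(k,b,-c)=-v(k,b,c)$, this set is a subgroup of $V$. We prove in three steps that $\Gamma=V$.

\emph{Admissibility may be ignored.} For fixed $b$ and $c$, the vector $v(4l+1,b,c)$ is a polynomial function of $l\in\Z$. A sufficiently high finite difference vanishes, so each value is an integer combination of later values. The values for large $l$ belong to $\Gamma$. By downward induction, all values belong to $\Gamma$.

\emph{The group $\Gamma$ spans $V$.} Suppose that linear functionals $\phi_j$ on $V_j$ satisfy
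\[
 \sum_jc^{-j}\phi_j\bigl(R_j(k,b)\bigr)=0
\]
for all $k\equiv1\pmod4$, all $b$, and all $c\ne0$. Varying $c$ shows that each $\phi_j(R_j(k,b))$ vanishes, and hence is the zero polynomial in $k,b$. For fixed $j$, the polynomials $k^\alpha b^\beta\sigma_\gamma(k)$ in \eqref{eq:R} are linearly independent. Indeed, for fixed $\beta$, their orders of vanishing at $k=0$ are the distinct numbers
\[
 j-\beta\quad(\gamma=0),\qquad j-\beta-\gamma+1\quad(\gamma=2,4,\ldots).
\]
Thus $\phi_j$ vanishes on every monomial $u^\alpha Y^\beta$ of $V_j$.

\emph{The group $\Gamma$ equals $V$.} For an integer $a\ge1$, let $D_a$ act on $V_j$ as multiplication by $a^{-j}$. Since $D_av(k,b,c)=v(k,b,ac)$, the first step gives $D_a\Gamma\subseteq\Gamma$. Let $\Lambda\subset V$ be the lattice of tuples with integer coefficients. By the second step, $N\Lambda\subseteq\Gamma$ for some integer $N\ge1$. Given $w\in V$, we have $D_a^{-1}w\in N\Lambda$ for sufficiently divisible $a$, because every $j$ is positive. Hence $w\in\Gamma$.

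Choose $k_0\in\{4,6\}$ with $k_0-1\equiv J\pmod4$. Write
\[
 (0,\ldots,0,Jp)-v(k_0,0,1)
\]
as a sum of the admissible generators of $\Gamma$. Let $G$ be the product of their factors \eqref{eq:factor} and the factor of $(k_0,0,1)$. Then $G=A\prod_{i=1}^n(X+r_i)$, with $A>0$ and $n\equiv J\pmod4$. The power sums $\sum_ir_i^j$ vanish for odd $j<J$, and $\sum_ir_i^J=Jp$.

Let $s_j$ be the elementary symmetric functions of the $r_i$. The identity
\[
 \sum_{j\ge0}s_jz^j=\exp\Bigl(\sum_{j\ge1}\frac{(-1)^{j-1}z^j}{j}\sum_ir_i^j\Bigr)
\]
shows that $s_j=0$ for odd $j<J$, and that $s_J=p$. In particular, $n\ge J$. As $n$ is odd, the even powers of $X$ in $G=A\sum_js_jX^{n-j}$ are those with $j$ odd.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $h\in\Q[u]$ be a nonzero polynomial with $h(-u)=\varepsilon h(u)$. For each large $d$ with $(-1)^d=\varepsilon$, there are a smooth reflexive $d$-polytope $P_d$ and a number $c_d>0$ such that
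\[
 c_dL_{P_d}(t)\longrightarrow h(u)\cos\pi u
\]
uniformly on compact subsets of $\C$.
\end{proposition}

\begin{proof}
Let $\mathcal E:\Q[u,Y]\to\Q[u]$ be the $\Q[u]$-linear map with $\mathcal E(Y^r)=E_r(u)$. If $h$ is odd, put $F=1$ and $p=h$. If $h$ is even, put
\[
 F=g_2(2u+Y)=2u+Y,\qquad
 p=\frac{h(u)+h(0)(4u^2-1)}{2u}-4h(0)Y.
\]
The numerator is even and vanishes at $u=0$, so $p$ is an odd polynomial. The values of $E_0,E_1,E_2$ give $\mathcal E(Fp)=h$ in both cases.

Choose an odd $J\ge\deg p$, and take $G$, $A$, and $n$ from Lemma~\ref{lem:cancel}. Let $P^{(m)}$ be the bundle over $H$ with the following blocks: those of $G$, the block $(2,Y)$ if $h$ is even, and $m$ copies of each of $(3,X)$ and $(3,-X)$. By Proposition~\ref{prop:bundle}, it is smooth and reflexive of dimension $2+n+\deg F+4m$. Its Ehrhart polynomial is a positive multiple of
\begin{equation}\label{eq:weighted}
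 S_m(t)=\sum_{tH\cap\Z^2}FG\,W^m,\qquad
 W=\bigl(X^2-(3u+\tfrac12)^2\bigr)\bigl(X^2-(3u-\tfrac12)^2\bigr).
\end{equation}
For complex $t$, this polynomial is obtained by replacing each monomial $X^aY^r$ by $M_{a,r}(t)$.

Put $2\nu=n-J$ and $N=4m+2\nu$, so that $4\mid N$. The even part of $FG$ with respect to $X$ has the form $\sum_{l=0}^{\nu}q_l(u,Y)X^{2\nu-2l}$, where $q_0=AFp$. The $q_l$ do not depend on $m$. Restrict $t$ to a compact set, and write
\[
 W^m=\sum_{i=0}^{2m}w_iX^{4m-2i}.
\]
Then $w_0=1$ and $|w_i|\le\binom{2m}iK^i$ for a constant $K$.

By Lemma~\ref{lem:hexagon}, the pair $(i,l)=(0,0)$ contributes to $S_m/\mu_N$ a quantity tending to
\[
 A\,\mathcal E(Fp)\cos\pi u=A\,h(u)\cos\pi u.
\]
Any other pair contributes
\[
 O\left(\binom{2m}{i}(K\pi^2)^i\frac{(N-2i-2l)!}{N!}\right).
\]
For $i=0$ and $l\ge1$, this is $O(1/N)$. For $i\ge1$, we use
\[
 \binom{2m}{i}\frac{(N-2i)!}{N!}
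 =\frac1{i!}\prod_{s=0}^{i-1}\frac{2m-s}{(N-2s)(N-2s-1)}
 \le\frac1{i!\,(N-1)}.
\]
The other contributions therefore add up to $O(1/N)$. Hence $S_m/(A\mu_N)\to h(u)\cos\pi u$.

The polytopes $P^{(m)}$ cover all large dimensions congruent to $2+J+\deg F$ modulo $4$. Repeating the construction with $J+2$ covers the remaining dimensions of that parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Clearly (i) implies (ii). Assume (ii), and pass to a subsequence whose dimensions have the same parity. The symmetry of $f$ follows from \eqref{eq:symmetry}. For each integer $r\ge0$, inequality \eqref{eq:growth} gives
\[
 0<c_nL_{P_n}(r)\le\frac{r+1}{\dim P_n}\,c_nL_{P_n}(r+1)\longrightarrow0.
\]
Thus $f(r)=0$. By symmetry, $f$ also vanishes at the negative integers. This proves (iii).

Assume (iii). Since $\cos\pi u=-\sin\pi t$, we can write $f(t)=h(u)\cos\pi u$, where $h$ is real entire and $h(-u)=\varepsilon h(u)$. On compact sets, $h$ is a uniform limit of nonzero rational polynomials of the same parity. Apply Proposition~\ref{prop:limit} to these polynomials, and let their index grow sufficiently slowly with $d$. This proves (i) and the final assertion.
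\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roots}]
Apply Theorem~\ref{thm:universal} to $f(t)=\sin(\pi t)\prod_{\zeta\in Z}(t-\zeta)$, and use Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}(ii)]
Fix $\eta>0$, and put $\rho(\alpha)=\alpha/(2-2\alpha)$. Choose a finite union $K\subset(0,1)$ of closed intervals, of total length greater than $1-\eta$, that avoids the boundary of $I$ and all $\alpha$ with $\rho(\alpha)\in\Z$. There is a real polynomial $h$ such that $h\bigl((\rho(\alpha)+\frac12)^2\bigr)$ is negative on $K\cap I$ and positive on $K\setminus I$. Theorem~\ref{thm:universal}, applied to $h(u^2)\sin^2\pi t$, gives a smooth reflexive polytope $B$ for which $L_B(\rho(\alpha))$ has the same signs on $K$.

The polytope $B\times[-1,1]^n$ has Ehrhart polynomial $L_B(t)(1+2t)^n$. As $n\to\infty$,
\[
 \frac{e_j(B\times[-1,1]^n)}{2^j\binom nj}
 =\sum_i e_i(B)\,2^{-i}\,\frac{\binom n{j-i}}{\binom nj}
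 =L_B\bigl(\rho(j/n)\bigr)+o(1),
\]
uniformly for $j/n\in K$. In every large dimension $d$, all but $2\eta d$ coefficients therefore have the required sign. Let $\eta$ tend to zero sufficiently slowly.
\end{proof}

\section{Negative coefficients from bundles of boxes}\label{sec:boxes}

For the quantitative results, we use two explicit bundles over $[-1,1]$. For $m\ge1$, let $Q_m^-$ have $m$ blocks $(2,x)$ and $m$ blocks $(2,-x)$. Let $Q_m^+$ have $m+1$ blocks $(2,x)$ and $m-1$ blocks $(2,-x)$. Both have dimension $2m+1$. Odd powers of $x$ sum to zero, so \eqref{eq:count} gives
\begin{equation}\label{eq:boxes}
 L_{Q_m^\pm}(t)=\sum_{x=-t}^t(4u^2-x^2)^{m-1}(4u^2\pm x^2).
\end{equation}

\begin{lemma}\label{lem:boxes}
For complex $t$ with $|u|\le\sqrt m$, with absolute implied constants,
\[
 \frac{L_{Q_m^\pm}(t)}{\tau_{2m}}
 =\pm\sin(2\pi t)\Bigl(1+O\Bigl(\frac{|u|^2}m\Bigr)\Bigr)+O(2^{-m}).
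\]
\end{lemma}

\begin{proof}
Expanding \eqref{eq:boxes} gives $\sum_{i=0}^mw_i(4u^2)^iT_{2m-2i}(t)$, where $w_0=\pm(-1)^{m-1}$ and $|w_i|\le\binom mi$. Since $m(m-1)\cdots(m-i+1)\ge(m!)^{i/m}\ge(m/\ee)^i$, we have
\[
 \binom mi(4|u|^2)^i\,\frac{\tau_{2m-2i}}{\tau_{2m}}
 =\frac{(8\pi^2|u|^2)^i}{i!\prod_{s=0}^{i-1}(2m-2s-1)}
 \le\frac1{i!}\Bigl(\frac{8\ee\pi^2|u|^2}{m}\Bigr)^i.
\]
Apply Lemma~\ref{lem:segment} and divide by $\tau_{2m}$. The main term for $i=0$ is $\mp\sin2\pi u=\pm\sin2\pi t$. The other main terms add up to $\sin(2\pi t)\,O(|u|^2/m)$. The errors add up to $O\bigl((4/9)^m\ee^{3\pi\sqrt m}\bigr)=O(2^{-m})$.
\end{proof}

We first multiply factors of very different sizes, a device also used in \cite{HHTY,CLNP}. Here the size is controlled by the dimension of the factor.

\begin{proof}[Proof of Theorem~\ref{thm:signs}(i)]
By Lemma~\ref{lem:boxes} and Cauchy's estimates on $|t|=1$, for large $m$ we can write
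\[
 L_{Q_m^\pm}(t)=1+at\,\psi(t),\qquad a=\pm\tau_{2m}\bigl(2\pi+O(1/m)\bigr),
\]
where $\psi(0)=1$ and all coefficients of $\psi$ are bounded in absolute value by an absolute constant $K\ge1$.

Let $\sigma_1,\ldots,\sigma_k$ be the prescribed signs, and put $\sigma_0=+$. Choose integers $m_1>\cdots>m_k\ge m_0+k$, with $m_0$ a large absolute constant. Let $P$ be the product of the polytopes $Q_{m_i}^{\sigma_{i-1}\sigma_i}$, and write $L_P=\prod_i(1+a_it\psi_i)$. Then $a_1\cdots a_j$ has sign $\sigma_j$. As $\tau_{2m+2}/\tau_{2m}\to\infty$, the choice of $m_0$ ensures that
\[
 |a_{i+1}|\le|a_i|/10,\qquad |a_k|\ge20Kk.
\]
We may include a further factor $[-1,1]$, with $a_{k+1}=2$ and $\psi_{k+1}=1$, without violating these inequalities.

The $s$th elementary symmetric function of the $|a_i|$ is at most
\[
 |a_1\cdots a_s|\prod_{l\ge1}(1-10^{-l})^{-1}<\tfrac87\,|a_1\cdots a_s|.
\]
The coefficient of $t^r$ in a product of at most $k$ of the $\psi_i$ has absolute value at most $[t^r](1-Kt)^{-k}\le(Kk)^r$. Thus, for $1\le j\le k$,
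\[
 |e_j(P)-a_1\cdots a_j|
 \le|a_1\cdots a_j|\Bigl(\frac17+\frac87\sum_{r\ge1}\Bigl(\frac{Kk}{|a_k|}\Bigr)^r\Bigr)
 <|a_1\cdots a_j|.
\]
Hence $e_j(P)$ has sign $\sigma_j$. The smallest choice of the $m_i$ gives dimension $O(k^2)$. Increasing $m_1$, and including the segment when necessary, gives every larger dimension.
\end{proof}

\begin{proposition}\label{prop:many}
For large $d$, put $m=\lceil d^{2/3}\rceil$ and $n=d-4m-2$. All but $O(d^{2/3})$ Ehrhart coefficients of the smooth reflexive $d$-polytope
\[
 P=Q_m^+\times Q_m^-\times[-1,1]^n
\]
are negative.
\end{proposition}

\begin{proof}
Write $L_P(t)=\tau_{2m}^2\,g(t)(1+2t)^n$. Let $\delta\le1/2$ be a positive absolute constant, to be chosen below. For large $d$, Lemma~\ref{lem:boxes} gives
\begin{equation}\label{eq:g}
 g(t)=-\sin^2(2\pi t)\bigl(1+O(\delta^2)\bigr)+O(2^{-m/2})\qquad(|t|\le\delta\sqrt m),
\end{equation}
with implied constants independent of $\delta$. For $0<j<n$, put
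\[
 \rho=\frac{j}{2(n-j)},\qquad \sigma=\sqrt{\frac{j(n-j)}n},\qquad
 \kappa=\frac\rho\sigma=(1+2\rho)\sqrt{\frac{\rho}{2n}},\qquad s=|\sin2\pi\rho|.
\]
We claim that, for a suitable absolute constant $K\ge1$,
\begin{equation}\label{eq:criterion}
 \rho\le\delta\sqrt m\quad\text{and}\quad s\ge K\kappa
 \qquad\Longrightarrow\qquad e_j(P)<0.
\end{equation}

By Cauchy's formula on $|t|=\rho$, the coefficient $e_j(P)$ is a positive multiple of
\[
 \int_{-\pi}^{\pi}g(\rho\ee^{\ii\theta})\chi(\theta)\,d\theta,
 \qquad
 \chi(\theta)=\Bigl(1-\frac jn+\frac jn\ee^{\ii\theta}\Bigr)^n\ee^{-\ii j\theta}.
\]
We have $|\chi(\theta)|\le\exp(-2\sigma^2\sin^2(\theta/2))\le\exp(-2\sigma^2\theta^2/\pi^2)$. Stirling's formula gives
\[
 \int_{-\pi}^\pi\chi(\theta)\,d\theta
 =2\pi\binom nj\Bigl(\frac jn\Bigr)^j\Bigl(1-\frac jn\Bigr)^{n-j}\ge\frac{c_0}\sigma
\]
for an absolute constant $c_0>0$.

Put $t=\rho\ee^{\ii\theta}$ and $\Delta=\rho|\theta|$. Since $|t-\rho|\le\Delta$, we have $|\sin2\pi t-\sin2\pi\rho|\le2\pi\Delta\ee^{2\pi\Delta}$. By \eqref{eq:g},
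\[
 g(t)+s^2=O\bigl(\delta^2s^2+(s\Delta+\Delta^2)\ee^{4\pi\Delta}+2^{-m/2}\bigr).
\]
Under the hypotheses of \eqref{eq:criterion}, we have $\kappa\le1$. Substitute $\theta=v/\sigma$, so that $\Delta=\kappa|v|$, and integrate against the Gaussian bound for $\chi$. This gives
\[
 \frac{\int g(\rho\ee^{\ii\theta})\chi(\theta)\,d\theta}{\int\chi(\theta)\,d\theta}
 =-s^2+O\bigl(\delta^2s^2+s\kappa+\kappa^2+2^{-m/2}\bigr).
\]
Since $\kappa\ge1/(2n)$, the last error is at most $\kappa^2$ for large $d$. Choosing $\delta$ small and $K$ large proves \eqref{eq:criterion}.

It remains to count the indices not covered by \eqref{eq:criterion}. There are $O(m)$ indices outside $0<j<n$. The inequality $\rho>\delta\sqrt m$ forces $n-j<n/(2\delta\sqrt m)$, which excludes another $O(d^{2/3})$ indices.

For each remaining $j$, choose an integer $l$ with $|\rho-l/2|\le1/4$. Then $0\le l=O(d^{1/3})$ and $s\ge4|\rho-l/2|$. If $s<K\kappa$, it follows that
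\[
 |\rho-l/2|=O\bigl((l+1)^{3/2}n^{-1/2}\bigr).
\]
On $\{\rho\ge0:|\rho-l/2|\le1/4\}$, the function $j=2n\rho/(1+2\rho)$ has derivative $O(n/(l+1)^2)$. Each $l$ therefore accounts for $O\bigl(1+\sqrt{n/(l+1)}\bigr)$ such indices. Their total number is $O(d^{1/3}+d^{1/2}d^{1/6})=O(d^{2/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
For $d\ge3$, Proposition~\ref{prop:third} shows that one of $e_1,\ldots,e_{d-2}$ is positive, so $N_d\le d-3$. Proposition~\ref{prop:log} gives the asymptotic upper bound, and Proposition~\ref{prop:many} gives the lower bound.
\end{proof}

\section{Two additional facets in large dimensions}\label{sec:facets}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
A smooth $d$-polytope with $d+1$ facets is a dilated unimodular simplex and is Ehrhart positive \cite[Proposition~3.1]{LTTZ}. It remains to construct an example with $d+2$ facets.

Put $n=d-1$, and choose $\beta\in\{2,\frac52,3,\frac72\}$ with $2\beta\equiv n\pmod4$. Let $c=\lfloor d/\beta\rfloor$. The bundle $P$ over $[-1,1]$ with the single block $(d,cx)$ is smooth and reflexive. It has dimension $d$ and $d+2$ facets. By \eqref{eq:count},
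\[
 L_P(t)=\frac{c^n}{n!}\sum_{j=0}^ns_j\,T_{n-j}(t),
\]
where $s_j$ is the $j$th elementary symmetric function of the numbers $r_i=(du+i-d/2)/c$ for $1\le i\le n$.

Let $d\to\infty$ in a fixed residue class modulo $4$, with $t$ in a compact set. The $|r_i|$ are bounded by a constant $K$, so $|s_j|\le\binom njK^j$. The mean of the $r_i$ is $du/c$, which tends to $\beta u$. For fixed $j$, expanding $(\sum_ir_i)^j$ therefore shows that $s_j/\binom nj\to(\beta u)^j$. Moreover,
\[
 \binom nj\frac{\tau_{n-j}}{\tau_n}=\frac{(2\pi)^j}{j!}.
\]
Lemma~\ref{lem:segment} and dominated convergence now give, uniformly in $t$,
\begin{align*}
 \frac{n!}{c^n\tau_n}L_P(t)
 &\longrightarrow\sin(2\pi u)\sum_{j\ge0}\frac{(2\pi\beta u)^j}{j!}\cos\Bigl(\pi\beta-\frac{\pi j}2\Bigr)\\
 &=\sin(2\pi u)\cos(\pi\beta-2\pi\beta u)
 =-\sin(2\pi t)\cos(2\pi\beta t).
\end{align*}
The derivative of the limit at $t=0$ is $-2\pi$. Hence $e_1(P)<0$ for all sufficiently large $d$.
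\end{proof}

\end{document}
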